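# Localization in Weakly Coupled Chains: Proof of the Square-Root Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional Anderson model of chains coupled by a hopping integral $t$, with box disorder of width $W$, is studied by rigorous methods. For small $t$ we prove that all states are exponentially localized in every direction once $W\ge Ct^{1/2}$. The constant $C$ is absolute, and there is no logarithmic correction. The localization lengths along and across the chains are bounded from both sides. The probability of finding a particle off its initial chain, maximized over time, tends to 0 when $t/W^2\to0$ and to 1 when $t/W^2\to\infty$. The exponent $1/2$ is therefore exact for the breakdown of one-dimensional confinement.

---

A single disordered chain is localized at any disorder, while an array of chains is expected to conduct once the coupling is strong enough. The coupling needed has long been estimated to be the inverse scattering time [1], the same scale at which two chains begin to hybridize [2]. Zambetaki, Li, Economou, and Soukoulis [3] used transfer matrices and the self-consistent theory to obtain a critical disorder $W_c\sim t^{1/2}$ for coupled chains and $W_c\sim t^{1/4}$ for coupled planes, at the band center. Other numerical studies agree [4]. This evidence is either approximate or limited to moderate anisotropy, since the relevant length $W^{-2}$ diverges as $t\to0$.

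On the rigorous side, finite-volume criteria [5] show that one-dimensional localization survives a sufficiently small coupling. We know of no proof that reaches $t\sim W^2$. Recent preprints establish pure point spectrum in two dimensions and delocalization at weak disorder in three [6,7], but they concern isotropic hopping.

In this paper we prove $W_c\le Ct^{1/2}$ for coupled chains, at all energies including the band center and the band edges. We also prove that $W\sim t^{1/2}$ is exactly the scale at which a chain stops trapping a particle. The main obstacle is that the usual bound on resonances, Wegner's estimate, deteriorates as $1/W$. We replace it by a bound that is uniform on the scale of one localization length. We do not prove that extended states exist for $W\ll t^{1/2}$, and we do not treat coupled planes.

The Hamiltonian on $\ell^2(\mathbb Z^3)$, with sites $x=(x_1,x_\perp)$, is

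$$H=\Delta_\parallel+t\Delta_\perp+V. \tag{1}$$

Here $\Delta_\parallel$ and $\Delta_\perp$ are the nearest-neighbor adjacency operators along and across the chains, so $\|\Delta_\perp\|=4$. The $V_x$ are independent and uniform on $[-W/2,W/2]$. We write $h=\Delta_\parallel+V$ and $H_0=H-V$, and a subscript $\Lambda$ denotes restriction to a set $\Lambda$. The letters $c,C$ denote positive absolute constants that may change from line to line. Put

$$w=\min(W,1),\qquad L_{1D}(E)=\max\{(2-|E|)w^{-2},\,w^{-2/3}\}.$$

For an eigenfunction $\psi$, define $1/L_\parallel=-\limsup_{j\to\infty}j^{-1}\ln\|\psi|_{x_1=j}\|$. Define $L_\perp$ in the same way with the planes $x_2=j$.

**Theorem 1.** *There is an absolute constant $c_0>0$ such that the following holds almost surely if $0<t\le c_0w^2$. The spectrum of $H$ is pure point, and every eigenfunction $\psi$, with eigenvalue $E$, satisfies*

$$|\psi(x)|\le C_\psi\exp\Big(-\frac{c|x_1|}{L_{1D}(E)}-c|x_\perp|\ln\frac{w^2}{t}\Big). \tag{2}$$

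*If also $W\le1$, then*

$$\frac1{\ln(C/t)}\le L_\perp\le\frac C{\ln(W^2/t)},\qquad c\,\frac{2-|E|}{W^2}\le L_\parallel\le C\,\frac{2-|E|}{W^2}, \tag{3}$$

*where the second pair of bounds is for $|E|\le2-W^{4/3}$.*

Let $\Pi_0$ be the projection onto the chain through the origin. The escape probability is

$$P_{\rm esc}=\sup_{\tau\in\mathbb R}\mathbb E\,\|(1-\Pi_0)e^{-i\tau H}\delta_0\|^2 .$$

**Theorem 2.** *(a) For $W\le1$ and all $t>0$, $P_{\rm esc}\le C(t/W^2)^{1/160}$.*

*(b) For each $\zeta>0$ there is $c_\zeta>0$ such that*

$$\mathbb E\|(e^{-i\tau H}-e^{-i\tau H_0})\delta_0\|^2\le\zeta\quad\text{if } t,W\le c_\zeta \text{ and } |\tau|\le c_\zeta W^{-2}. \tag{4}$$

*Consequently $P_{\rm esc}\to1$ when $t\to0$ and $t/W^2\to\infty$.*

Theorem 1 gives $W_c\le(t/c_0)^{1/2}$ for $t\le c_0$, at every energy. Above this disorder, no state is localized in one direction and extended in another. For $t\le W^3$, Eq. (3) shows that $L_\perp$ is of order $1/\ln(1/t)$, so $L_\perp/(tL_\parallel)$ diverges as $t\to0$. The relation $L_\perp=tL_\parallel$ of Ref. [8], which Ref. [3] found to hold approximately for planes near the transition, therefore does not extend to strongly localized chains.

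Equation (4) is a version, uniform in the anisotropy, of the known fact that motion is free up to the scattering time [9]. Its role is to show that the scale in part (a) is optimal. The power $1/160$ is not optimized.

The proofs use the following published results.

1. *Spectral averaging and Wegner's estimate* [10,11]. For a Borel set $B$, the average of $\langle\delta_x,1_B(H_\Lambda)\delta_x\rangle$ over $V_x$ is at most $|B|/W$. Hence $\mathbb E\,{\rm Tr}\,1_B(H_\Lambda)\le|\Lambda||B|/W$.
2. *Schnol's theorem* [11]. The spectral measures are carried by the energies at which $H\psi=E\psi$ has a nonzero polynomially bounded solution.
3. *Simplicity* [12]. The eigenvalues of $H$ are almost surely simple.
4. *Burkholder's inequality* [13], combined with Minkowski's. Martingale differences in a Hilbert space obey $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$, where $\|d\|_4=(\mathbb E\|d\|^4)^{1/4}$.
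5. *The matrix Hoeffding inequality* [14]. Let $Y_k$ be independent centered Hermitian $d\times d$ matrices with $Y_k^2\le B_k$, where $B_k$ is deterministic. Then $\mathbb P(\|\sum Y_k\|\ge u)\le2d\exp(-u^2/8\|\sum B_k\|)$.

We first fix the scales. Given a reference energy $E_0$, let $r$ be the largest integer with $1\le r\le w^{-2/3}$ and $|E_0|\ge2\cos(\pi/2r)$. It plays the part of an inverse velocity. Set

$$\ell=\lceil(wr)^{-2}\rceil,\qquad \varepsilon=w^2\sqrt r,\qquad\rho=\varepsilon/t,\qquad J=[E_0-t,E_0+t].$$

We call $E_0$ an *edge* energy if $r=\lfloor w^{-2/3}\rfloor$, and an *interior* energy otherwise. In the interior case $w=W$ and $E_0=2\cos k$ with $\sin k\ge1/2r$, and $2-|E_0|$ is comparable to $r^{-2}$. In both cases

$$r\le w^{-2/3}\le\ell\le CL_{1D}(E_0),\qquad r^{-3/2}\le\varepsilon\ell\le2r^{-3/2},\qquad\rho\ge\sqrt r/c_0 . \tag{5}$$

We assume $t\le c_0w^2$ except in Lemma 1 and in the proof of Theorem 2(b). The constant $c_0\le1/8$ is chosen last, so $\rho$ may be taken larger than any absolute constant. A *block* is a set of $\ell$ consecutive sites on one chain.

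The first lemma says that disorder has little effect within a mean free path. It will be applied both to one chain ($\psi_j\in\mathbb C$) and to the full array ($\psi_j\in\ell^2(\mathbb Z^2)$), with $V_j$ the potential at $x_1=j$.

**Lemma 1.** *Let $\Theta$ be a deterministic self-adjoint operator with $\|(\sin\Theta)^{-1}\|\le S$. Let $\psi_{j+1}+\psi_{j-1}+V_j\psi_j=2\cos\Theta\,\psi_j$ for $j\ge1$, with deterministic $\psi_0,\psi_1$. Let $\psi^0$ be the solution with the same data and $V=0$, and suppose $\|\psi_j^0\|\le B$ for all $j$. Then*

$$\|\psi_j-\psi_j^0\|_4^2\le B^2\big(e^{CW^2S^2j}-1\big).$$

*Proof.* Variation of constants gives

$$\psi_j-\psi_j^0=-\sum_{1\le i<j}\frac{\sin((j-i)\Theta)}{\sin\Theta}V_i\psi_i .$$

Since $\psi_i$ depends only on $V_1,\dots,V_{i-1}$, the terms are martingale differences. Thus $e_j=\|\psi_j-\psi_j^0\|_4^2$ obeys $e_j\le CW^2S^2\sum_{i<j}(e_i+B^2)$, and the claim follows by induction. ∎

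Beyond the length $\ell$, the transfer matrix of a chain grows. To show this uniformly in energy we use the projective representation of $SL(2,\mathbb R)$, following Kunz and Souillard and Shubin, Vakilian, and Wolff [15]. Comparing sites a distance $r$ apart gives the faster rate needed near the edges.

**Lemma 2.** *Let $T_n=A_n\cdots A_1$, where $A_x=\begin{pmatrix}E_0-V_x&-1\\1&0\end{pmatrix}$. Then $\mathbb E\|T_n\|^{-1}\le Ce^{-cn/\ell}$.*

*Proof.* Let $SL(2,\mathbb R)$ act on the real line by Möbius maps. It acts unitarily on $L^2(\mathbb R)$ by

$$(\mathcal U(G)f)(z)=|(G^{-1})'(z)|^{1/2}f(G^{-1}z).$$

Write $A_x=X_{-V_x}A$, where $X_v$ is the translation $z\mapsto z+v$ and $A$ is the transfer matrix at zero potential. The operator $\mathcal K=\mathbb E\,\mathcal U(X_{-V_x})$ is the Fourier multiplier $\sin(W\xi/2)/(W\xi/2)$. Put $\alpha=2\pi/r\ge w$. Comparing multipliers gives

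$$\|\mathcal U(X_\alpha)f-f\|^2\le C(wr)^{-2}\big(\|f\|^2-\|\mathcal Kf\|^2\big). \tag{6}$$

Take a unit vector $f_0$, and define

$$\phi_j=\mathcal U(A)f_{j-1},\qquad f_j=\mathcal K\phi_j,\qquad q_j=\|\phi_j\|^2-\|f_j\|^2 .$$

Let $D=\sum_{j=1}^{2r}q_j=1-\|f_{2r}\|^2$, and choose $j\le r$ with $q_j+q_{j+r}\le D/r$. With $B=AA_{j+r-1}\cdots A_{j+1}X_{-V_j}$ we have $\phi_{j+r}=\mathbb E\,\mathcal U(B)\phi_j$. By unitarity,

$$\mathbb E\|\mathcal U(B)\phi_j-\phi_{j+r}\|^2=\|\phi_j\|^2-\|\phi_{j+r}\|^2\le D. \tag{7}$$

The entry $B_{21}$ equals $\det(E_0-h)$ on $r-1$ sites. We claim that $|B_{21}|\ge r/\pi$ with probability above $1/2$. This is trivial for $r=1$.

For $r\ge2$ we may assume $E_0>0$, by symmetry. On $r-1$ sites, $E_0-\Delta_\parallel$ is positive definite, its determinant is at least $2r/\pi$, and the diagonal entries of its inverse are at most $r$. These facts are explicit at $E_0=2\cos(\pi/2r)$ and follow by monotonicity for larger $E_0$. Expand $\det(E_0-h)/\det(E_0-\Delta_\parallel)$ in principal minors of the inverse, and bound the minors by Hadamard's inequality. The ratio has mean 1 and variance at most $(1+W^2r^2/12)^r-1<1/8$. Chebyshev's inequality proves the claim.

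By Eq. (7) and Markov's inequality, some realization of $B$ has both $|B_{21}|\ge r/\pi$ and $\|\mathcal U(B)\phi_j-\phi_{j+r}\|^2\le3D$. Set $G_1=X_\alpha$ and $G_2=B^{-1}X_\alpha B$. Applying Eq. (6) to $\phi_j$ and $\phi_{j+r}$, and using $w^2r^3\le1$, gives

$$\eta:=\max_{i=1,2}\|\mathcal U(G_i)\phi_j-\phi_j\|\le C\sqrt{D/(w^2r^3)}.$$

In the coordinate $y=(z-B^{-1}\infty)/\alpha$, the map $G_1$ shifts $y$ by 1. The map $G_2$ shifts $1/y$ by an amount of size $\alpha^2B_{21}^2\ge4$. So $\Omega_1=\{|y|<1/2\}$ has disjoint images under the powers of $G_1$. Up to null sets, so does $\Omega_2=\{|y|\ge1/2\}$ under the powers of $G_2$.

One of the two sets, say $\Omega_i$, carries at least half of $\|\phi_j\|^2$. On each of $G_i^{\pm1}\Omega_i$ the norm of $\phi_j$ is then at least $\|\phi_j\|/\sqrt2-\eta$. Disjointness forces $\eta\ge\|\phi_j\|/5$. As $\|\phi_j\|^2\ge1-D$, we get $D\ge cw^2r^3\ge cr/\ell$. Since $r\le\ell$, iteration gives $\|\mathbb E\,\mathcal U(T_n)\|\le Ce^{-cn/\ell}$.

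Finally, $f(z)=(1+z^2)^{-1/2}$ satisfies $\mathcal U(G)f\ge\|G\|^{-1}f$ pointwise. Taking the expectation of $\langle f,\mathcal U(T_n)f\rangle$ completes the proof. ∎

We turn to resonances in the coupled system. Below, $\chi_B$ is the projection onto a set $B$ of sites.

**Lemma 3.** *Let $E_0$ be interior, let $\gamma\ge t$, and let $B$ be a block in $\Lambda\subseteq\mathbb Z^3$. Then*

$${\rm Tr}\,\chi_B\,1(|H_\Lambda-E_0|\le\gamma)\le2+\Big(\frac{\gamma}{W^2r}\Big)^2Z_B,\qquad\mathbb EZ_B^2\le C. \tag{8}$$

*Proof.* On $B$, any $\psi$ is the sum of a solution of $h\psi=E_0\psi$, fixed by two initial values, and of $\Gamma\chi_B(h_\Lambda-E_0)\psi$. Here $\Gamma$ is the kernel of the initial-value problem on $B$. Lemma 1 with $S=2r$ gives $\|\Gamma_{xy}\|_4\le Cr$.

Let $P$ be the spectral projection in Eq. (8). Then $\|(h_\Lambda-E_0)P\|\le\gamma+4t\le5\gamma$. The contraction $\chi_BP$ therefore differs by an operator of rank at most two from one with Hilbert–Schmidt norm at most $5\gamma\|\Gamma\|_{\rm HS}$. Weyl's inequality for singular values gives Eq. (8) with $Z_B=25(W^2r)^2\|\Gamma\|_{\rm HS}^2$. The moment bound follows from $W^2r^2\ell\le2$. ∎

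The next lemma is the key estimate. Disorder-independent Hölder bounds on the integrated density of states are known [16]. However, a Hölder bound with exponent below one, multiplied by $W^{-2}$ sites, gives no information at energy resolution $W^2$. We instead move all site energies together, in the spirit of Wegner [10] and Klopp [17]. On $\ell$ sites, a common displacement of order $W/\sqrt\ell$ has a likelihood ratio with bounded moments. That displacement is also the level spacing of a block.

**Lemma 4.** *Let $\Lambda=I\times\Lambda_\perp$ be finite, where $I$ is an interval whose length is a multiple of $\ell$, and let $N=|\Lambda|/\ell$. The expected number of eigenvalues of $H_\Lambda$ within $\varepsilon$ of $E_0$ is at most $CN$. For $|E-E_0|\le\varepsilon$ and all $\delta>0$,*

$$\mathbb P\{{\rm dist}(E,\sigma(H_\Lambda))\le\delta\}\le CN^2(\delta/\varepsilon)^{3/4}. \tag{9}$$

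*Proof.* We may assume $\delta\le\varepsilon$. At an edge energy $\varepsilon\ell/W\le C$, so Wegner's estimate gives both claims.

Let $E_0$ be interior. The first claim follows from Lemma 3. If $\delta/\varepsilon\le W^{10}$, Wegner's estimate bounds the probability by $4N(\delta/\varepsilon)/W\le4N(\delta/\varepsilon)^{9/10}$. So assume $\delta/\varepsilon>W^{10}$, and call the event in Eq. (9) $\mathcal A$.

Let $b_x=1-2|V_x|/W$, which is uniform on $[0,1]$. For $0\le s\le s_0=1/(4\sqrt{|\Lambda|})$, the map $V\mapsto V^s=V+sWb$ is a bijection of the cube $[-W/2,W/2]^\Lambda$. Its Jacobian $\prod_x(1-2s\,{\rm sgn}V_x)$ has fourth moment $(1+24s^2+16s^4)^{|\Lambda|}\le C$. A change of variables and Hölder's inequality give $\mathbb P(\mathcal A)\le C\,\mathbb P(V^s\in\mathcal A)^{3/4}$. Averaging over $s$,

$$\mathbb P(\mathcal A)^{4/3}\le\frac C{s_0}\,\mathbb E\int_0^{s_0}1_{\mathcal A}(V^s)\,ds. \tag{10}$$

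We next show that the eigenvalues move at a speed of order $W$. Let $P$ be the spectral projection of $(\Delta_\parallel)_\Lambda$ onto $[E_0-100W,E_0+100W]$. The explicit sine eigenfunctions give $P_{xx}\le C(\sqrt W+1/|I|)\le C\sqrt W$. Apply the matrix Hoeffding inequality to $Y_x=(b_x-\frac12)P\chi_{\{x\}}P$, for which $Y_x^2\le P_{xx}\,P\chi_{\{x\}}P$. It shows that $PbP\ge P/4$ outside an event of probability at most $2N\ell e^{-c/\sqrt W}\le CNW^{10}$.

Assume $PbP\ge P/4$. Let $\psi$ be a normalized eigenvector of $H_\Lambda+sWb$ with eigenvalue within $2\varepsilon$ of $E_0$. Then $\|((\Delta_\parallel)_\Lambda-E_0)\psi\|\le7W$, so $\|(1-P)\psi\|\le0.07$. Consequently

$$\|b^{1/2}\psi\|\ge\tfrac12\|P\psi\|-0.07\ge0.4 .$$

The ordered eigenvalues are nondecreasing in $s$. By the Hellmann–Feynman formula, their speed in $[E-\delta,E+\delta]$ is at least $W/8$. Each therefore spends a time at most $16\delta/W$ there.

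Since $Ws_0\le W^2r$, only eigenvalues starting within $3W^2r$ of $E_0$ can reach that interval. By Lemma 3 their expected number is at most $CN$. Finally $1/(Ws_0)\le6\sqrt N/\varepsilon$, so Eq. (10) gives

$$\mathbb P(\mathcal A)^{4/3}\le CN^{3/2}\delta/\varepsilon+CNW^{10}\le CN^{3/2}\delta/\varepsilon .$$

This implies Eq. (9). ∎

We now coarse-grain the lattice. Let $K=\lceil C_1\ln\rho\rceil$, with $C_1$ a large absolute constant, and cut each chain into *cells* of $K\ell$ sites. The cells are labeled by $a\in\mathbb Z^3$, with the maximum norm. Write $\chi_a$ for the projection onto cell $a$ and $u(a)=\|\chi_a\psi\|$. Let $I_a$ be the segment formed by cell $a$ and its two neighbors on the same chain.

**Lemma 5.** *There is an event $\mathcal G_a$, depending only on the potential in $I_a$, with $\mathbb P(\mathcal G_a^c)\le CK^2\rho^{-9/16}$ and the following property. On $\mathcal G_a$, for every $E\in J$, every solution of $H\psi=E\psi$ on $I_a$ obeys*

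$$u(a)\le\rho^{-1/5}\max_{|b-a|\le1}u(b). \tag{11}$$

*Proof.* Let $g=(h_{I_a}-E_0)^{-1}$. By Lemma 4, $\|g\|\le\rho^{3/4}/\varepsilon$ except with probability $CK^2\rho^{-9/16}$. Equation (5) then gives $\|g\|/\ell\le\rho^4$.

For $x\le y$ we have $g(x,y)=\psi_-(x)\psi_+(y)$, where $\psi_\pm$ are solutions on the chain at energy $E_0$ whose Wronskian has modulus one. Put $\Psi_\pm(x)=(\psi_\pm(x+1),\psi_\pm(x))$. The transfer matrix from $x$ to $y$ satisfies

$$\|T_{y,x}\|\le|\Psi_-(y)||\Psi_+(x)|+|\Psi_+(y)||\Psi_-(x)|. \tag{12}$$

Let $D_+$ be the last $\ell+1$ sites of $I_a$. Let $Y$ be the $\ell+1$ sites just before $D_+$, and $U$ the $\ell+1$ sites just after cell $a$. Let $\mathcal T_+$ be the mean of $\|T_{y,x}\|$ over the first $\ell$ sites $x$ of $U$ and the first $\ell$ sites $y$ of $Y$. Put $Z=\|\chi_Y\psi_-\|\,\|\chi_U\psi_+\|$.

Since $\|\chi_U\psi_-\|\,\|\chi_Y\psi_+\|=\|\chi_Ug\chi_Y\|\le\|g\|$, Eq. (12) and the Cauchy–Schwarz inequality give $\ell\mathcal T_+\le2(Z+\|g\|)$. The product form of $g$ also gives

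$$\|\chi_ag\chi_{D_+}\|\,Z=\|\chi_ag\chi_U\|\,\|\chi_Yg\chi_{D_+}\|\le\|g\|^2.$$

Together with $\|\chi_ag\chi_{D_+}\|\le\|g\|$, these imply

$$\|\chi_ag\chi_{D_+}\|\le\frac{4\|g\|^2}{\ell\,\mathcal T_+}. \tag{13}$$

The same holds on the left, with $D_-$ and $\mathcal T_-$. By Jensen's inequality and Lemma 2, $\mathbb E\,\mathcal T_\pm^{-1}\le Ce^{-cK}$. For large $C_1$, both $\mathcal T_\pm\ge\rho^9$ except with probability $1/\rho$. These two conditions and the bound on $\|g\|$ define $\mathcal G_a$.

Let $\varphi$ vanish outside $I_a$ and at its end sites, and rise linearly to 1 over $\ell$ steps from each end. Then $[\Delta_\parallel,\varphi]$ has norm at most $2/\ell$ and is supported in $D_-\cup D_+$. Also

$$\chi_a\psi=\chi_ag\big\{[\Delta_\parallel,\varphi]\psi+\varphi(E-E_0-t\Delta_\perp)\psi\big\}.$$

By Eq. (13), the first term is at most $C\rho^{-1}$ times the maximum in Eq. (11). The second is at most $Ct\|g\|\le C\rho^{-1/4}$ times that maximum. For large $\rho$ this proves Eq. (11). ∎

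Lemmas 4 and 5 involve $W$ only through the units $\ell$ and $\varepsilon$. We can therefore run the multiscale analysis of Fröhlich and Spencer, in the form due to von Dreifus and Klein [18], with $\rho$ as the only large parameter. We give the induction in full because the theorem depends on the uniformity of its constants. Set

$$R_0=120,\quad R_{n+1}=2^{n+7}R_n,\quad m_0=\tfrac16\ln\rho,\quad m_{n+1}=m_n(1-20\cdot2^{-n-7}).$$

Then $m_n\ge\frac1{12}\ln\rho$ for all $n$. Let $\Lambda_j(a)$ be the union of the cells within distance $j$ of $a$. Call $a$ *$n$-good at $E$* if every solution of $H\psi=E\psi$ on $\Lambda_{R_n-1}(a)$ satisfies

$$u(a)\le e^{-m_nR_n}\max_{|b-a|\le R_n}u(b),$$

and *$n$-bad* otherwise. This depends only on the potential in $\Lambda_{R_n-1}(a)$. Let $p_n$ be the supremum, over $|a-a'|\ge2R_n$, of the probability that $a$ and $a'$ are both $n$-bad at some common $E\in J$.

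**Lemma 6.** *For all $n\ge0$, $p_n\le\rho^{-\beta_n}$, where $\beta_n=\frac{17}{16}(\frac32)^n$.*

*Proof.* If $\mathcal G_b$ holds for all $|b-a|\le R_0-2$, iterating Eq. (11) shows that $a$ is 0-good throughout $J$. By independence, $p_0\le CK^4\rho^{-9/8}\le\rho^{-17/16}$.

For the inductive step write $R=R_n$, $R'=R_{n+1}$, $m=m_n$, and $\delta=\varepsilon\rho^{-R/24}$. We claim that $a$ is $(n+1)$-good at $E$ under the following two conditions.

(i) Within distance $R'-R$ of $a$, there are no four cells that are $n$-bad at $E$ and have mutual distances at least $2R$.

(ii) ${\rm dist}(E,\sigma(H_{\Lambda_i(a)}))>\delta$ for $2\le i<R'$.

Let $\psi$ be a solution on $\Lambda_{R'-1}(a)$, and put $M(j)=\max_{|b-a|\le j}u(b)$. Restrict $\psi$ to $\Lambda_i(a)$, cut it off at the ends of the chains as in Lemma 5, and apply the resolvent of that box. The source terms have size $2/\ell$ along the chains and $4t$ across them. They involve only the $O(i^2)$ cells at distance $i$ or $i+1$ from $a$. Since $1/\ell+t\le2\varepsilon\rho^3$, condition (ii) yields

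$$M(i-1)\le CR'\rho^{3+R/24}\max_{i\le|b-a|\le i+1}u(b)\le\tfrac12e^{mR}\max_{i\le|b-a|\le i+1}u(b). \tag{14}$$

Call $j\in\{2R,3R,\dots,R'-R\}$ *free* if no $n$-bad cell has its distance from $a$ in $[j-R-1,j]$. For free $j$, the cells at those distances obey $u(b)\le e^{-mR}M(|b-a|+R)$. Equation (14) with $i=j-R-1$ then bounds all the inner cells by $M(j)/2$. Hence $M(j)\le e^{-mR}M(j+R)$.

By (i), the distances of the bad cells from $a$ lie in three intervals of length $4R$. So at most 18 of the $R'/R-2$ values of $j$ are not free. As $M$ is nondecreasing, $u(a)\le e^{-m(R'-20R)}M(R')$, which is the claim.

Now suppose that $a$ and $a'$, with $|a-a'|\ge2R'$, are both $(n+1)$-bad at some $E\in J$. Then (i) fails for one of them, or (ii) fails for both. The first case requires two independent bad pairs, and has probability at most $2(2R')^{12}p_n^2$.

In the second case, one box has an eigenvalue within $t+\delta\le\varepsilon$ of $E_0$ that lies within $2\delta$ of the spectrum of a disjoint box. Condition on the first box and use both parts of Lemma 4, with $N\le K(2R')^3$. Summing over the two radii gives

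$$p_{n+1}\le2(2R_{n+1})^{12}p_n^2+CK^3R_{n+1}^{11}\rho^{-R_n/32}.$$

We have $\ln R_n=O(1+n^2)$ and $R_n/32\ge3\cdot2^n$. The right side is therefore at most $\rho^{-\beta_{n+1}}$ for every $n$, once $\rho$ exceeds an absolute constant. ∎

*Proof of Theorem 1.* Let $\mathcal F_n(a)$ be the event that $a$ and some $b$ with $2R_n\le|b-a|\le9R_{n+1}$ are $n$-bad at a common $E\in J$. Its probability is at most $CR_{n+1}^3p_n$. Almost surely, only finitely many $\mathcal F_n(a)$ occur, for every $a$ and every $E_0\in t\mathbb Z$.

Let $H\psi=E\psi$ with $E\in J$. Suppose $a$ is $n$-bad at $E$ and $\mathcal F_n(a)$ does not occur. If $6R_n\le|b-a|\le6R_{n+1}$, every cell within $|b-a|/2$ of $b$ is $n$-good. Applying the definition $\lfloor|b-a|/2R_n\rfloor$ times gives

$$u(b)\le\rho^{-|b-a|/36}\max_{|b'-a|\le2|b-a|}u(b'). \tag{15}$$

If $\psi$ is polynomially bounded and $u(a)>0$, then $a$ is $n$-bad for all large $n$. So Eq. (15) holds for all distant $b$. Choose $E_0\in t\mathbb Z$ with $E\in J$ and $|E_0|\ge|E|$. The cell length is then at most $CL_{1D}(E)\ln\rho$, and $\rho\ge w^2/t$. This proves Eq. (2). Schnol's theorem gives pure point spectrum, and Eq. (2) gives the upper bounds in Eq. (3).

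For the lower bound on $L_\perp$, let $\psi_j$ be the restriction of $\psi$ to the plane $x_2=j$. The eigenvalue equation gives $t\|\psi_{j-1}\|\le C\|\psi_j\|+t\|\psi_{j+1}\|$. Hence $\|\psi_j\|+\|\psi_{j+1}\|$ cannot decay faster than $(t/C)^j$.

For the lower bound on $L_\parallel$, let $\psi_j$ instead be the restriction to $x_1=j$. For $|E|\le2-W^{4/3}$, Lemma 1 applies with $2\cos\Theta=E-t\Delta_\perp$ and $S^2=4/(2-|E|)$. Given a site $x$, let $\phi$ be the solution with $\phi_{x_1}=0$ and $\phi_{x_1+1}=\delta_{x_\perp}$.

By the Borel–Cantelli lemma and Fubini's theorem, almost surely $\phi$ grows at exponential rate at most $CW^2S^2$ for all $E$ outside a Lebesgue-null set. That set does not depend on $V_x$. By spectral averaging, it almost surely contains no eigenvalue whose eigenfunction is nonzero at $x$. For such an eigenfunction, conservation of the Wronskian gives

$$\langle\phi_{j+1},\psi_j\rangle-\langle\phi_j,\psi_{j+1}\rangle=\psi(x)\ne0\qquad(j\ge x_1).$$

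Therefore $1/L_\parallel\le CW^2S^2$. ∎

*Proof of Theorem 2(a).* We may assume $t\le c_0W^2$. Assign to each normalized eigenfunction a *home chain*, the one carrying most weight, with ties broken lexicographically. Simplicity of the eigenvalues makes this assignment translation covariant. Let $\Pi$ be the projection onto the eigenfunctions whose home is the chain through the origin, and let $\vartheta=\mathbb E\|(1-\Pi)\delta_0\|^2$.

The operator $X=(1-\Pi_0)\Pi e^{-i\tau H}$ is covariant along the chains. Summing over $y\in\mathbb Z^2$ and using stationarity,

$$\mathbb E\|X\delta_0\|^2\le\sum_y\mathbb E\|X\delta_{(0,y)}\|^2=\sum_y\mathbb E\|X^*\delta_{(0,y)}\|^2=\sum_{y\ne0}\mathbb E\|\Pi\delta_{(0,y)}\|^2=\vartheta .$$

Since $\Pi$ commutes with $H$, it follows that $P_{\rm esc}\le4\vartheta$.

To bound $\vartheta$, divide the energy axis into windows $[E_0,E_0+t)$ with $E_0\in t\mathbb Z$. The *center* of an eigenfunction in a window is the cell maximizing $u$, again with lexicographic ties. By stationarity, the window contributes to $\vartheta$ the amount

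$$\frac1{K\ell}\,\mathbb E\sum_{\psi\text{ centered at }0}(\text{weight of }\psi\text{ off its home chain}). \tag{16}$$

If $\psi$ is centered at 0, then $\mathcal G_0$ fails and cell 0 is $n$-bad at its energy for every $n$. Write $\mathcal F_n=\mathcal F_n(0)$. Let $\mathcal F_{-1}$ be the event that $\mathcal G_0$ and $\mathcal G_b$ both fail, for some $b$ on another chain with $|b|\le6R_0$. Lemmas 5 and 6 give

$$\sum_{n\ge-1}R_{n+1}^3\big[\mathbb P(\mathcal F_n)+\rho^{-2}\mathbb P(\mathcal F_n)^{1/2}\big]\le C\rho^{-33/32}. \tag{17}$$

If no $\mathcal F_n$ occurs, Eqs. (11) and (15) bound the off-chain weight by $C\rho^{-2/5}$. The density of states has total mass one, so such eigenfunctions contribute at most $C(t/W^2)^{2/5}$ over all windows.

Otherwise let $n$ be the last index for which $\mathcal F_n$ occurs. By Eq. (15), each eigenfunction centered at 0 has at least half its weight in $\Lambda=\Lambda_{6R_{n+1}}(0)$. Their number is thus at most $2\,{\rm Tr}\,\chi_\Lambda1_J(H)$, and $\Lambda$ contains at most $CKR_{n+1}^3$ blocks.

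For an interior window, use Eq. (8) with $\gamma=t$, the Cauchy–Schwarz inequality, and Eq. (17). These eigenfunctions contribute to Eq. (16) at most

$$C\rho^{-33/32}/\ell\le C\,t\,r^{3/2}(t/W^2)^{1/32}.$$

Here $r^{3/2}\le C(2-|E_0|)^{-3/4}$ and $2-|E_0|\ge ct$. The sum over interior windows is therefore at most $C(t/W^2)^{1/32}$.

For the at most $C/t$ edge windows meeting the spectrum, bound the trace on each block by $\ell$. Their total contribution is then at most $CW^{-2}(t/W^2)^{1/32}$. It is also at most the fraction of states with $|E|\ge2-CW^{4/3}$. That fraction is at most $C\sqrt W$, because $\|H-\Delta_\parallel\|\le W$. The geometric mean of the two bounds, with weights $1/5$ and $4/5$, is $C(t/W^2)^{1/160}$. ∎

*Proof of Theorem 2(b).* Fix a small $\kappa>0$. Assume $t\le\kappa^2/32$, $W^2\le\kappa^3/4$, and $|\tau|\le\kappa^4/W^2$. Put $n=\lfloor\kappa^3/W^2\rfloor$ and $\mathcal D=e^{-i\tau H}-e^{-i\tau H_0}$.

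Take a momentum $p\in(-\pi,\pi]^3$ with $|\sin p_1|\ge\kappa$, and let $E$ be its energy under $H_0$. Define $\Theta={\rm sgn}(p_1)\arccos\frac12(E-t\Delta_\perp)$. Then $\|(\sin\Theta)^{-1}\|\le2/\kappa$. For a unit vector $f\in\ell^2(\mathbb Z^2)$, let $\psi_j^0=e^{ij\Theta}f$, and let $\psi$ be the disordered solution with the same initial data. Lemma 1 gives $\mathbb E\|\psi_j-\psi_j^0\|^2\le C\kappa$ for $0\le j\le n$.

Let $\varphi(x_1)$ be an $\ell^2$-normalized tent function supported in $[1,n-1]$. Only its commutator with $\Delta_\parallel$ contributes to $(H-E)\varphi\psi$ and to $(H_0-E)\varphi\psi^0$. Both therefore have mean square norm at most $C/n^2$. Comparing each evolution with $e^{-i\tau E}$ gives

$$\mathbb E\|\mathcal D\varphi\psi^0\|^2\le C(\kappa+\tau^2/n^2)\le C\kappa. \tag{18}$$

Choose $f=e^{ip_\perp\cdot x_\perp}f_0$, where $f_0$ is the normalized indicator of a large square. The symbol of $\Theta$ is Lipschitz, uniformly in $p$, and equals $p_1$ at transverse momentum $p_\perp$. For a large enough square, Eq. (18) thus holds with $\varphi\psi^0$ replaced by $e^{ip\cdot x}\varphi f_0$, for all such $p$.

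The operator $\mathbb E\,\mathcal D^*\mathcal D$ is translation invariant. Hence the average of $\mathbb E\|\mathcal De^{ip\cdot x}\varphi f_0\|^2$ over all $p$ equals $\mathbb E\|\mathcal D\delta_0\|^2$. The excluded momenta have measure $O(\kappa)$, and $\|\mathcal D\|\le2$. So $\mathbb E\|\mathcal D\delta_0\|^2\le C\kappa$, which is Eq. (4).

Under $H_0$, the probability of being on the initial chain is $J_0(2t\tau)^4$, where $J_0$ is the Bessel function. At $\tau=c_\zeta W^{-2}$ this tends to zero as $t/W^2\to\infty$. Since $\zeta$ is arbitrary, $P_{\rm esc}\to1$. ∎

To summarize, we have proved that an array of Anderson chains is completely localized for $t\le c_0\min(W,1)^2$. This establishes the insulating side of the law $W_c\sim t^{1/2}$, with no logarithmic loss and over the whole spectrum. In the band, the localization length along the chains keeps its one-dimensional order $(2-|E|)/W^2$, while the transverse length is logarithmic in the coupling. Confinement to a single chain holds for $t\ll W^2$ and fails for $t\gg W^2$. Escape from a chain does not by itself imply extended states, so the bound $W_c\ge ct^{1/2}$ for the metal-insulator transition is not proved here. Neither is the small-$t$ law for coupled planes, nor the coincidence of the mobility edges in different directions.

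---

[1] V. N. Prigodin and Yu. A. Firsov, JETP Lett. **38**, 284 (1983).

[2] H.-Y. Xie, V. E. Kravtsov, and M. Müller, Phys. Rev. B **86**, 014205 (2012).

[3] I. Zambetaki, Q. Li, E. N. Economou, and C. M. Soukoulis, Phys. Rev. Lett. **76**, 3614 (1996); arXiv:cond-mat/9704107.

[4] N. A. Panagiotides, S. N. Evangelou, and G. Theodorou, Phys. Rev. B **49**, 14122 (1994); F. Milde, R. A. Römer, and M. Schreiber, Phys. Rev. B **55**, 9463 (1997); F. Milde, R. A. Römer, M. Schreiber, and V. Uski, Eur. Phys. J. B **15**, 685 (2000).

[5] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[6] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder* and *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprints, github.com/openai/math (2026).

[7] F. Yang and J. Yin, arXiv:2612.36895.

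[8] P. Wölfle and R. N. Bhatt, Phys. Rev. B **30**, 3542 (1984).

[9] W. Schlag, C. Shubin, and T. Wolff, J. Anal. Math. **88**, 173 (2002); L. Erdős and H.-T. Yau, Commun. Pure Appl. Math. **53**, 667 (2000). Transfer-matrix moment bounds like Lemma 1 are used for block models by J. Yin, arXiv:2611.09776.

[10] F. Wegner, Z. Phys. B **44**, 9 (1981).

[11] M. Aizenman and S. Warzel, *Random Operators* (AMS, Providence, 2015); W. Kirsch, arXiv:0709.3707.

[12] V. Jakšić and Y. Last, Duke Math. J. **133**, 185 (2006).

[13] D. L. Burkholder, Astérisque **157–158**, 75 (1988).

[14] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.3.

[15] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980); C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[16] J. H. Schenker, arXiv:math-ph/0403063; P. D. Hislop, F. Klopp, and J. H. Schenker, arXiv:math-ph/0409007; J. Fischer and D. Hasler, arXiv:2611.25077.

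[17] F. Klopp, Commun. Math. Phys. **167**, 553 (1995).

[18] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).
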